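\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Gg}{\mathcal G}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\CN}{CN}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{The second-order term for 3-uniform hypergraphs\\ without generalized 4-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_3(n)$ be the largest number of triples on $n$ points such that no two different pairs of disjoint triples have the same union. Zhang recently proved F\"uredi's conjecture that $f_3(n)\le\binom n2$, a bound attained when $n\equiv1,5\pmod{20}$. We find the order of $\binom n2-f_3(n)$ in every residue class. If $n\not\equiv1\pmod4$, then
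\[
f_3(n)=\binom n2-\Theta(n^{3/4}).
\]
If $n\equiv9,13,17\pmod{20}$, the difference is eventually a positive constant, at most $8$. We also show, for every $n$, that the only hypergraphs attaining $\binom n2$ are those arising from Steiner systems $S(2,5,n)$. The upper bound follows from a sharp stability version of Zhang's inequality. The lower bound combines lines and parabolas over a field of characteristic two with clique decompositions.
\end{abstract}

\section{Introduction}

This paper determines the order of the second term in the $3$-uniform case of a Tur\'an problem of Erd\H{o}s. Four distinct edges $A,B,C,D$ of an $r$-uniform hypergraph form a \emph{generalized $4$-cycle} if $A\cap B=C\cap D=\varnothing$ and $A\cup B=C\cup D$. We write $f_r(n)$ for the largest size of an $r$-uniform hypergraph on $n$ vertices with no such configuration.

Erd\H{o}s~\cite{Erdos} raised the problem in 1977, and F\"uredi~\cite{Furedi} proved that
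\begin{equation}\label{eq:furedi}
\binom{n-1}{r-1}+\left\lfloor\frac{n-1}r\right\rfloor\le f_r(n)<\frac72\binom n{r-1}\qquad(r\ge3,\ n\ge2r).
\end{equation}
For $r=3$ he found a second construction, which places a complete hypergraph $K_5^3$ on every block of a Steiner system $S(2,5,n)$. It has $\binom n2$ edges, and by Hanani's theorem~\cite{Hanani} it exists exactly when $n\equiv1,5\pmod{20}$. F\"uredi conjectured that, for large $n$, the lower bound in~\eqref{eq:furedi} is exact when $r\ge4$, and $f_3(n)\le\binom n2$. The upper bound in~\eqref{eq:furedi} was lowered by Mubayi and Verstra\"ete~\cite{MV} and by Pikhurko and Verstra\"ete~\cite{PV}, who obtained $f_3(n)\le\frac{13}9\binom n2$. Huang, Ma and Yang~\cite{HMY} then proved the conjecture for $r\ge4$, and Zhang~\cite{Zhang} proved it for $r=3$.

From now on hypergraphs are $3$-uniform and are identified with their edge sets. We call a hypergraph \emph{free} if it has no generalized $4$-cycle. The \emph{shadow} $\partial\Hh$ is the set of pairs covered by edges of $\Hh$, and $D(\Hh)$ is the set of pairs $xy$ such that $xab,yab\in\Hh$ for some pair $ab$. The \emph{surplus} of $\Hh$ is
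\[
s(\Hh)=|\partial\Hh|+|D(\Hh)|-2|\Hh|.
\]

\begin{theorem}[Zhang~\cite{Zhang}]\label{thm:zhang}
Every free hypergraph satisfies $s(\Hh)\ge0$. Hence $f_3(n)\le\binom n2$.
\end{theorem}

This determines $f_3(n)$ in two of the twenty residue classes modulo $20$. When $n\not\equiv1\pmod4$, a packing of $5$-sets leaves an uncovered pair at every vertex, so it falls short of $\binom n2$ by a linear term. The same is true of the lower bound in~\eqref{eq:furedi}. Our main result shows that neither the upper bound nor these constructions give the right second term.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] There are constants $c_1,c_2>0$ such that, for all large $n\not\equiv1\pmod4$,
\[
\binom n2-c_1n^{3/4}\le f_3(n)\le\binom n2-c_2n^{3/4}.
\]
\item[\rm(ii)] There are integers $1\le\alpha\le6$ and $1\le\beta\le8$ such that, for all large $n$,
\[
f_3(n)=\begin{cases}\binom n2-\alpha&\text{if }n\equiv9,17\pmod{20},\\[2pt]
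\binom n2-\beta&\text{if }n\equiv13\pmod{20}.\end{cases}
\]
\item[\rm(iii)] For every $n\ge2$, a free hypergraph on $n$ vertices has $\binom n2$ edges if and only if it consists of the triples inside the blocks of a Steiner system $S(2,5,n)$.
\end{enumerate}
\end{theorem}

We do not determine $\alpha$, $\beta$, or the best constants in~(i).

The upper bounds come from a stronger form of Theorem~\ref{thm:zhang}. Two edges are \emph{neighbors} if they share a pair, and the \emph{components} of $\Hh$ are the connected classes of this relation. For $k\ge2$, let $B_k$ have a \emph{base} $T$ of three vertices and a disjoint set $U$ of $k$ \emph{apices}, its edges being the $3k$ triples formed by an apex and two base vertices. It is free, and
\begin{equation}\label{eq:Bk}
\partial B_k=\binom T2\cup\{xy:x\in T,\ y\in U\},\qquad D(B_k)=\binom T2\cup\binom U2.
\end{equation}
Thus $B_3$ and $B_4$, like $K_5^3$, have surplus zero. We call these three hypergraphs \emph{neutral}.

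\begin{theorem}\label{thm:stability}
There is an absolute constant $c$ with the following property. If $\Hh$ is free and has no neutral component, then its edges cover at most $c\,s(\Hh)$ vertices, and
\[
|\Hh|\le|\partial\Hh|+c\,s(\Hh)^{4/3}.
\]
The exponent $4/3$ is best possible. In particular, a free hypergraph has surplus zero if and only if all its components are neutral.
\end{theorem}

The two exponents are linked as follows. If $n\not\equiv1\pmod4$, copies of $K_5^3$ cannot cover all the pairs at any vertex. Copies of $B_4$ can repair this at no cost in surplus, but each has three more shadow pairs than edges. A linear number of them must therefore be balanced by a hypergraph with $|\Hh|-|\partial\Hh|=\Omega(n)$, and the least surplus of such a hypergraph has order $n^{3/4}$.

Our upper bound builds on the method of~\cite{Zhang}. The charge, the auxiliary tripartite graph, the constraints on its switches and the choice of the edge that pays for a deficit are all due to Zhang. We need estimates with a remainder term, so we prove everything that we use; this also reproves Theorem~\ref{thm:zhang}. Sections~\ref{sec:charges} and~\ref{sec:local} contain the local analysis, and Section~\ref{sec:stability} derives Theorem~\ref{thm:stability}. The construction is in Section~\ref{sec:construction}, and Section~\ref{sec:proof} finishes the proof of Theorem~\ref{thm:main}.

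\section{Local charges}\label{sec:charges}

For a pair $p$, let $N(p)$ be the set of vertices that extend $p$ to an edge, and let $d(p)=|N(p)|$ be its \emph{codegree}. The \emph{common link} $\CN(x,y)$ is the set of pairs $ab$ with $xab,yab\in\Hh$. A hypergraph is free precisely when no common link has two disjoint members, that is, when each nonempty common link is a star or a triangle.

\begin{lemma}\label{lem:glue}
Let $\Hh_1,\ldots,\Hh_k$ be free, with pairwise disjoint shadows and pairwise disjoint sets $D(\Hh_i)$. Then their union $\Hh$ is free, $D(\Hh)=\bigcup_iD(\Hh_i)$ and $s(\Hh)=\sum_is(\Hh_i)$. The components of any free hypergraph satisfy these hypotheses.
\end{lemma}

\begin{proof}
Edges $xab$ and $yab$ of $\Hh$ lie in the same $\Hh_i$, and $xy\in D(\Hh_i)$ determines $i$. So each common link of $\Hh$ is a common link of one $\Hh_i$. For the last assertion, note that if $ab,ac\in\CN(x,y)$, then $xab,yab,xac,yac$ lie in one component.
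\end{proof}

Let $\Hh$ be free from here to the end of Section~\ref{sec:stability}. For neighbors $E=abx$ and $F=aby$ put $w(E,F)=1/(2|\CN(x,y)|)$, and put $w(E,F)=0$ for other pairs of edges. The \emph{charge} of $E$ is
\[
C(E)=\sum_{p\in\binom E2}\frac1{d(p)}+\sum_Fw(E,F).
\]
Each member of $\partial\Hh$ adds $1$ to the total of the first sums, and each member of $D(\Hh)$ adds $1$ to the total of the second sums. Therefore
\begin{equation}\label{eq:total}
\sum_{E\in\Hh}(C(E)-2)=s(\Hh).
\end{equation}

Fix $E=v_1v_2v_3$, and let $\{i,j,k\}=\{1,2,3\}$ throughout. We define a tripartite graph $K_E$ on the neighbors of $E$. Its part $V_i$ consists of the edges $v_jv_kx$ with $x\ne v_i$. Such an edge is written $x_i$, and $x$ is its \emph{label}. Join $x_i$ to $y_j$ when $v_kxy\in\Hh$. Every member of $\CN(v_i,x)$ meets $v_jv_k$, and those other than $v_jv_k$ correspond to the vertices adjacent to $x_i$. Calling $w(E,F)$ the \emph{weight} of the vertex $F$, we get
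\[
w(E,F)=\frac1{2(\deg F+1)},\qquad C(E)=\sum_{i=1}^3\frac1{|V_i|+1}+\sum_{F\in V(K_E)}w(E,F).
\]

A nonisolated vertex $x_i$ is of one of two kinds. If $\CN(v_i,x)$ is a star with center $v_k$, then $x_i$ is adjacent only to vertices of $V_j$. We call it \emph{ordinary}, and we write $V_{ij}$ for the \emph{class} of all such vertices. If $\CN(v_i,x)$ is a triangle on $v_j,v_k,u$, then $x_i$ is adjacent exactly to $u_j$ and $u_k$. We call it a \emph{switch}, with \emph{targets} $u_j,u_k$ and \emph{target label} $u$. A switch has weight $1/6$. Note that if $F$ is a target in $K_E$, then the same triangle makes $E$ a target in $K_F$.

We say that $E$ is \emph{separated} if no two switches of $K_E$ are adjacent and any two switches in the same part have the same targets. Let $P_k$ be the path on $k$ vertices.

\begin{lemma}\label{lem:switches}
If $E$ is not separated, then there are labels $y,z$ such that all edges of $K_E$ at switches lie in the hexagon $y_1z_2y_3z_1y_2z_3$. These edges form $P_4$, $P_5$, $C_6$, or a graph $2P_3$ whose two centers lie in the same part. The switches are the vertices of degree two in this graph.
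\end{lemma}

\begin{proof}
A switch $x_i$ with target label $u$ gives $xu\in\CN(v_j,v_k)$. A label $u'$ occurring in both $V_j$ and $V_k$ gives $v_iu'\in\CN(v_j,v_k)$. These two pairs must meet. Hence, if two switches of one part have different target labels, then the label of each is the target label of the other.

After renumbering, either $y_1,z_1$ are switches with target labels $z,y$, or $y_1,z_2$ are adjacent switches. We claim that every switch $x_i$, with target label $u$, has $\{x,u\}=\{y,z\}$. In the first case $y$ and $z$ occur in all parts, so $xu$ meets both $v_iy$ and $v_iz$. In the second case $v_1yz,v_2yz,v_3yz\in\Hh$, so $yz$ lies in $\CN(v_j,v_k)$ and meets $v_iu$. By symmetry let $u=y$. If $i\ne1$, then $x_i$ is adjacent to the switch $y_1$, so $x=z$. If $i=1$, the first paragraph gives $x=z$. This proves the claim.

In the second case the path $z_3y_1z_2y_3$ is present, and any two consecutive vertices of the hexagon that belong to $K_E$ are adjacent. This gives $P_4$, $P_5$ or $C_6$. If no two switches are adjacent, the first case gives $2P_3$.
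\end{proof}

In all cases $K_E$ has at most six targets. We call $E$ \emph{basic} if $K_E$ is a hexagon of switches, or consists only of two or three switches in one part and their two common targets. A basic edge has charge $2$.

\section{Local estimates}\label{sec:local}

Let $t_i$ be the number of switches in $V_i$, and let $n_{ij}=|V_{ij}|+1$. The pair $\{i,j\}$ is \emph{active} if $n_{ij},n_{ji}\ge2$. A vertex $F\in V_{ji}$ adjacent to exactly $e$ switches has weight at least
\[
\bar w(F)=\frac1{2(n_{ij}+e)}.
\]
If $e=0$, we call $F$ \emph{plain} and put $\kappa(E,F)=w(E,F)-\bar w(F)$. For all other $F$ put $\kappa(E,F)=0$. We estimate the reduced charge
\[
C^*(E)=C(E)-\sum_F\kappa(E,F),
\]
and keep the terms $\kappa$ for the stability argument.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[\rm(i)] If $E$ is not basic and $C^*(E)\le2$, then $K_E$ has exactly one switch. Of the two parts not containing it, exactly one is a singleton. The target $F$ in the larger of the two satisfies $C^*(E)>2-\frac1{12}+w(E,F)$.
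\item[\rm(ii)] If $K_E$ has exactly one switch and the other two parts are singletons, then $C^*(E)\ge13/6$.
\item[\rm(iii)] Suppose that $E$ is separated and all parts have at least two vertices. Let $\mathcal T$ be the set of targets of weight less than $1/12$ whose switch is the only switch in its part. Then $C^*(E)-2>\sum_{F\in\mathcal T}\bigl(\frac1{12}-w(E,F)\bigr)$.
\item[\rm(iv)] If there is no switch and $\{1,2\}$ is the only active pair, then $C^*(E)-2\ge\frac1{2n_{12}}+\frac1{2n_{21}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first write $C^*(E)$ as a sum over the parts. Define
\begin{align*}
\omega_{ij}&=\frac{(n_{ij}-n_{ji})^2}{2n_{ij}n_{ji}},\\
h_{ij}&=\frac{t_i}{12}-\frac1{2n_{ij}}-\sum_{F\in V_{ji}}\Bigl(\frac1{2n_{ij}}-\bar w(F)\Bigr)+\omega_{ij}\mathbf 1_{n_{ij}=1},\\
\psi_i&=\frac1{n_{ij}+n_{ik}+t_i-1}+h_{ij}+h_{ik},\qquad
\Psi=1+\psi_1+\psi_2+\psi_3+\sum_{\{i,j\}\text{ active}}\omega_{ij}.
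\end{align*}
Since $\frac{n_{ji}-1}{2n_{ij}}+\frac{n_{ij}-1}{2n_{ji}}=1+\omega_{ij}-\frac1{2n_{ij}}-\frac1{2n_{ji}}$, we have
\begin{equation}\label{eq:identity}
C^*(E)-2=\Psi+\iota+\sum_{F\text{ an ordinary target}}\bigl(w(E,F)-\bar w(F)\bigr).
\end{equation}
Here $\iota$ is the change in charge caused by the isolated vertices. Adding one to a part of size $h$ contributes $\frac12-\frac1{(h+1)(h+2)}$. So $\iota\ge0$, and $\iota\ge1/3$ if some part contains an isolated vertex and another vertex. It remains to estimate $\Psi$.

\medskip\noindent\emph{Bounds for one part.}
Write $t=t_i$ and $x=n_{ij}$. If $x=1$, every vertex of $V_{ji}$ is a target. Thus $h_{ij}=-1/(2x)$ when $t=0$. If $t\ge1$ and the switches of $V_i$ have a common ordinary target in $V_j$, then $h_{ij}$ equals
\[
H_t(x)=\frac t{12}-\frac1x+\frac1{2(x+t)}+\frac14\mathbf 1_{x=1}.
\]
If $t=1$ and the target in $V_j$ is a switch, then $h_{ij}=\frac1{12}-\frac1{2x}\ge H_1(x)$. We have $H_t(1)=-\frac5{12}+\frac{(t-1)(t-2)}{12(t+1)}\ge-\frac5{12}$, and
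\begin{equation}\label{eq:H}
H_t(x)+\frac1{2x}=\frac t{12}-\frac t{2x(x+t)}\ge\frac{t(t-1)}{12(t+2)}\ge\frac{t-1}{24}\qquad(x\ge2).
\end{equation}

Now let $x\le y$ be the two numbers $n_{ij},n_{ik}$. If $t=0$, then
\begin{equation}\label{eq:psi0}
\psi_i=\frac1{x+y-1}-\frac1{2x}-\frac1{2y}>-\frac1{2x}.
\end{equation}
If $t\ge1$ and $E$ is separated, or if $t=1$, then
\begin{equation}\label{eq:psi1}
\psi_i=-\frac12+\frac{(t-2)(t-3)}{6(t+1)}\ \ (y=1),\qquad
\psi_i>-\frac5{12}\ \ (x=1<y),\qquad
\psi_i\ge-\frac14\ \ (x\ge2).
\end{equation}
The first formula is direct. For the second, \eqref{eq:H} gives $\psi_i+\frac5{12}\ge\frac{y-t}{2y(y+t)}+\frac{t-1}{24}$. This is positive for $t=1$, and for $t\ge2$ it is at least $\frac{t-1}{24}-\frac{t-2}{4(t+2)}>0$. For the third, \eqref{eq:H} gives $\psi_i+\frac14\ge\frac1{2y+t-1}-\frac1{2y}+\frac{t-1}{12}\ge0$. Moreover,
\begin{equation}\label{eq:psi2}
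\psi_i\ge-\frac13\qquad\text{whenever }t=1.
\end{equation}
Only the range $x=1<y$ needs checking, and there $\psi_i\ge-\frac5{12}+\frac1{y+1}+H_1(y)=-\frac13+\frac{y-2}{2y(y+1)}$.

Part (ii) follows at once: with the switch in $V_1$, we have $\psi_2=\psi_3=-1/4$ and $\psi_1\ge-1/3$.

\medskip\noindent\emph{Case 1: at least two parts contain switches.}
Suppose that $E$ is separated. If all three parts contain switches, then every $n_{ij}\ge2$ and $\Psi\ge1/4$. If only $V_1$ and $V_2$ do, then $n_{12},n_{21},n_{31},n_{32}\ge2$. When $n_{13}=n_{23}=1$, we have $n_{31}=n_{32}=2$ and $\Psi>1-\frac5{12}-\frac5{12}-\frac16=0$. Otherwise $\Psi>1-\frac5{12}-\frac14-\frac14>0$.

If $E$ is not separated, we use Lemma~\ref{lem:switches}. For $P_4$, two parts have one switch each, and both classes of the third part are nonempty. So $\Psi>1-\frac13-\frac13-\frac14>0$. For $P_5$, every part has one switch and $\Psi\ge0$. The ends of the path lie in opposite classes $V_{ij},V_{ji}$ and have equal labels, so they are not adjacent. The last sum in~\eqref{eq:identity} is therefore positive. For $C_6$, we have $\psi_i=\frac13+\frac1{x+y+1}-\frac1{2x}-\frac1{2y}$, which is $-1/3$ if $y=1$ and at least $-1/6$ otherwise. Hence $C^*(E)>2$ throughout Case~1, unless $E$ is basic.

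\medskip\noindent\emph{Case 2: $t_2=t_3=0$.}
Put $t=t_1$. If $t=0$, number the parts so that $\{2,3\}$ is inactive unless all pairs are active. If $E$ is not separated, the configuration is $2P_3$. In that configuration, for $j=2,3$ and $x=n_{1j}$, either $x=1$, $n_{j1}=3$ and $h_{1j}=-1/6$, or $x\ge2$ and $h_{1j}=\frac16-\frac1{2x}-\frac1{x(x+1)}\ge-\frac1{2x}$.

If $\{2,3\}$ is active, then also $n_{21},n_{31}\ge2$. So $\psi_2,\psi_3>-1/4$, while $\psi_1\ge-1/2$, and $\Psi>0$. Otherwise $n_{23}=n_{32}=1$, and~\eqref{eq:psi0} gives
\[
\Psi=\frac1{n_{12}+n_{13}+t-1}+g_2+g_3,\qquad
g_j=h_{1j}+\frac1{2n_{j1}}+\omega_{1j}\mathbf 1_{\{1,j\}\text{ active}}.
\]
This formula gives (iv). For positive integers $x,y$ we have
\[
\frac{(x-y)^2}{2xy}+\frac1{2y}-\frac1{2x}=\frac{(x-y)(x-y+1)}{2xy}\ge0.
\]
Thus $g_j\ge h_{1j}+\frac1{2n_{1j}}\ge0$ if $\{1,j\}$ is active. If it is inactive, then $g_j=0$ when $t=0$ or the configuration is $2P_3$, and $g_j=H_t(1)+\frac14\ge-\frac16$ otherwise. So $\Psi>0$, except possibly when $E$ is separated, $t\ge1$, and one of the following holds.

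(a) No pair is active. Then $\Psi=\frac{(t-2)(t-3)}{6(t+1)}$, so $C^*(E)>2$ unless $E$ is basic.

(b) One pair, say $\{1,2\}$, is active. With $x=n_{12}\ge2$,
\[
\Psi\ge\frac{t-2}{12}+\frac{2x-t}{2x(x+t)}.
\]
This is positive for $t=2,3$. It is also positive for $t\ge4$, when the last term is at least $-(t-4)/24$. For $t=1$ it exceeds $-\frac1{12}+\frac1{2(x+1)}=-\frac1{12}+\bar w(F)$, where $F$ is the target in $V_2$. Then~\eqref{eq:identity} gives $C^*(E)-2>-\frac1{12}+w(E,F)+\iota$. If $C^*(E)\le2$, there is no isolated vertex. So $|V_3|=1$, and $|V_2|\ge2$ by (ii). This proves (i).

\medskip
Finally we prove (iii). Let $F\in\mathcal T\cap V_{ji}$ and $x=n_{ij}$. Then $t_i=1$ and $\frac1{12}>w(E,F)\ge\frac1{2(x+1)}$. Hence $x\ge6$ and
\[
h_{ij}-\Bigl(\frac1{12}-w(E,F)\Bigr)\ge-\frac1{x(x+1)}\ge-\frac1{2x}.
\]
Distinct members of $\mathcal T$ lie in distinct classes. So the lower bound in~\eqref{eq:H} survives if we subtract each term $\frac1{12}-w(E,F)$ from the corresponding $h_{ij}$. For separated $E$ outside (a) and (b), our proof that $\Psi>0$ used only that bound for these $h_{ij}$, and (iii) follows. In (a) and (b) we have $\Psi>-1/12$ and $|\mathcal T|\le1$. Also, $V_3$ has only one nonisolated vertex, so $\iota\ge1/3$, and (iii) holds again.
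\end{proof}

\section{Transfer and stability}\label{sec:stability}

Write $s=s(\Hh)$. We first remove the negative terms from~\eqref{eq:total}.

\begin{lemma}\label{lem:transfer}
There is a function $\rho$ on $\Hh$ with $\sum_E\rho(E)=s$ and the following properties.
\begin{enumerate}
\item[\rm(i)] $\rho(E)\ge\sum_F\kappa(E,F)\ge0$, and $\rho(E)=0$ only if $E$ is basic.
\item[\rm(ii)] $\rho(E)\ge C(E)-5/2$, and $\rho(E)=C(E)-2$ if $K_E$ has no switch.
\item[\rm(iii)] $\rho(E)-C(E)+2$ is a sum of terms $\pm(\frac1{12}-w(F,G))$, in each of which $F$ is $E$ or a neighbor of $E$, and $K_F$ has a switch.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $E$ \emph{deficient} if it is not basic and $C^*(E)\le2$. By Lemma~\ref{lem:local}(i), we may write $E=abc$ so that its only switch is $abr$, the link $\CN(c,r)$ is the triangle on $a,b,u$, and $d(bc)=2<d(ac)$. Put $G=acu$ and $G'=bcu$. The edge $E$ receives the amount $\frac1{12}-w(E,G)>0$. It is paid by $G$ if $d(cu)\ge3$, and by $G'$ if $d(cu)=2$. Let $\rho$ be the result of applying all these transfers to the values $C(E)-2$.

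The triangle $\CN(c,r)$ gives a switch in both $K_G$ and $K_{G'}$, and $E$ is one of its targets. We claim that $G$ and $G'$ are separated. If not, Lemma~\ref{lem:switches} gives a pair $xy\ne cr$ in $W=\{a,b,c,r,u\}$ whose common link is the triangle on $W\setminus\{x,y\}$. Every triple in $W$ containing exactly one of $x,y$ is then an edge. Since $N(bc)=\{a,u\}$, the triple $bcr$ is not an edge, so $xy\in\{bc,br,au\}$. In each case $acr,cru\in\Hh$. Then $\CN(a,u)$ is the triangle on $b,c,r$, which gives $K_E$ a second switch. This proves the claim.

The switch that we found in $K_G$ or $K_{G'}$ is also alone in its part. Indeed, another one would have the same targets, and would give $r'\ne r$ with $\CN(c,r')=\CN(c,r)$. Then $abr'$ would be a second switch of $K_E$.

Suppose that $G$ pays. In $K_G$ the target $E$ has weight less than $1/12$, so its degree is at least six and the part containing its switch has at least six vertices. The other parts have at least two vertices, since $d(ac),d(cu)\ge3$. By Lemma~\ref{lem:local}(iii), $C^*(G)-2$ exceeds the total of all payments of this kind made by $G$.

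Suppose that $G'$ pays. Then $K_{G'}$ has two singleton parts and exactly one switch. So $G'$ makes no payment of the first kind, and it pays at most its two targets, each less than $1/12$. By Lemma~\ref{lem:local}(ii), $C^*(G')-2$ exceeds this total.

Thus no paying edge is basic or deficient, and after the transfers $C^*-2$ has become positive on every nonbasic edge. This proves (i). An edge pays only its targets, of which there are at most six, and every edge involved in a transfer has a switch. This gives (ii) and (iii).
\end{proof}

Call $E$ \emph{regular} if, after renumbering, $V_1=V_{12}$ and $V_2=V_{21}$ both have at least two vertices, and $|V_3|\le1$. There is then no switch, and a vertex of $V_3$ is isolated. We call $v_3$ the \emph{center} of $E$, the pair $v_1v_2$ its \emph{rim}, and the other two pairs its \emph{spokes}.

\begin{lemma}\label{lem:regular}
All but $O(s)$ edges of $\Hh$ are regular or lie in neutral components.
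\end{lemma}

\begin{proof}
Call a set of edges \emph{small} if its size is $O(s)$. For $\Xx\subseteq\Hh$ and a constant $\eta>0$, let
\[
\Xx^\eta=\Xx\cup\Bigl\{E:\sum_{F\in\Xx}w(E,F)\ge\eta\Bigr\}.
\]
By Lemma~\ref{lem:transfer}, we have $C(F)\le3+6\rho(F)$ for all $F$. Since $w$ is symmetric, $|\Xx^\eta|\le|\Xx|+(3|\Xx|+6s)/\eta$. So $\Xx^\eta$ is small whenever $\Xx$ is. The same lemma shows that
\[
\Xx_1=\{E:C(E)>3\}\cup\Bigl\{E:\sum_F\bigl(\kappa(E,F)+\kappa(F,E)\bigr)\ge\frac1{30000}\Bigr\}
\]
is small. Put $\Xx_2=\Xx_1^{1/300}$.

Let $E\notin\Xx_1$. At most $18$ vertices of $K_E$ have weight at least $1/6$, so there are at most $18$ switches. Each vertex of $V_{ji}$ therefore has weight at least $1/(2(n_{ij}+18))$. From $C(E)\le3$ we obtain
\begin{equation}\label{eq:balance}
n_{ji}\le6n_{ij}+109,\qquad\text{and hence}\qquad
w(E,F)\ge\frac1{300|V_{ij}|}\quad(F\in V_{ij}).
\end{equation}

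\medskip\noindent\emph{Step 1: if $E\notin\Xx_2$, every part corresponding to a pair of codegree at least $250$ is a single class.}
Call two neighbors $F,F'$ \emph{close} if $F'$ is plain in $K_F$, $w(F,F')\le1/6$, and $\kappa(F,F')+\kappa(F',F)\le w(F,F')/10$. This relation is symmetric, because being ordinary and being a target are. Fix a pair $ab$ with $d=d(ab)\ge250$. For $x\in N(ab)$, let $Y_a(x)$ be the set of $y$ such that $aby$ is close to $abx$ and the star $\CN(x,y)$ has center $a$. Define $Y_b(x)$ in the same way.

Suppose that $y,y'\in Y_a(x)$ are distinct. In $K_{abx}$ they represent plain vertices of one class $V_{ij}$. The leaves of $\CN(x,y)$ and $\CN(x,y')$ lie in the set formed by $b$ and the labels in $V_{ji}$, which has $n_{ji}\ge3$ elements. By closeness, each of the two stars has at least $0.9n_{ji}$ leaves. They thus have at least three common leaves, and
\begin{equation}\label{eq:close}
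\CN(y,y')\text{ is a star with center $a$ and at least three edges.}
\end{equation}
The same holds with $b$ in place of $a$. In particular, $|Y_a(x)\cap Y_b(x')|\le1$ for all $x,x'\in N(ab)$.

Now let $abx\notin\Xx_1$. At most $18+6$ of its neighbors fail one of the first two conditions for closeness. Those that fail only the third have total weight at most $1/3000$, so by~\eqref{eq:balance} at most $d/10$ of them contain $ab$. Counting $x$ as well, $Y_a(x)\cup Y_b(x)$ omits at most $d/10+25\le d/5$ elements of $N(ab)$.

Let $E=abx\notin\Xx_2$, and assume by symmetry that $|Y_a(x)|\ge2d/5$. For any other edge $abx'\notin\Xx_1$,
\[
|Y_a(x)\cap Y_a(x')|\ge\frac{2d}5-\frac d5-1>0.
\]
Applying~\eqref{eq:close} at a common element shows that $\CN(x,x')$ is a star with center $a$ and at least three edges. So all such edges $abx'$ lie in one class of $K_E$. The rest of this part lies in $\Xx_1$, and so has total weight less than $1/300$. By~\eqref{eq:balance}, it can contain neither a nonempty class, nor a switch, nor an isolated vertex. This completes Step~1.

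\medskip\noindent\emph{Step 2: edges with a large codegree.}
Put $M=2000$, and call an edge \emph{light} if its three codegrees are less than $M$. The set
\[
\Xx_3=\Xx_2\cup\{E:\rho(E)\ge1/(12\,M!)\}
\]
is small. Suppose that $E\notin\Xx_3$ is not light. By Step~1 we may assume that $V_1=V_{12}$ and $n_{12}\ge M$. Then $n_{21}\ge250$ by~\eqref{eq:balance}, so $V_2=V_{21}$, again by Step~1. Thus all vertices of $V_3$ are isolated. If there were two, \eqref{eq:identity} would give $\rho(E)\ge\iota\ge1/3$, since $\Psi>0$ in the absence of switches. Hence every edge outside $\Xx_3$ is light or regular.

\medskip\noindent\emph{Step 3: light edges.}
Put $\Xx_{j+1}=\Xx_j^{1/(2M)}$ for $j=3,4,5$. All weights at a light edge have the form $1/(2h)$ with $h\le M$. So a light edge outside $\Xx_{j+1}$ has no neighbor in $\Xx_j$.

Let $E\notin\Xx_4$ be light. Each edge $F$ in Lemma~\ref{lem:transfer}(iii) is outside $\Xx_3$ and has a switch, so it is light. Therefore $\rho(E)$ is an integer multiple of $1/(12\,M!)$. It follows that $\rho(E)=0$, and $E$ is basic.

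Every neighbor of a basic edge is a switch or a target in its graph. Such a neighbor has a switch of its own, so it is not regular. Consequently, if $E\notin\Xx_6$ is light, then all edges within two steps of $E$ are light and basic.

If $K_E$ is a hexagon, then $E$ lies in a copy of $K_5^3$. Otherwise $K_E$ has $t\in\{2,3\}$ switches with common targets, and $E$ lies in a copy of $B_{t+1}$ to which no further apex can be added. In either case every edge of the copy is within two steps of $E$, and so is basic. Its graph contains the hexagon, or exactly $t$ switches with the given common targets, and hence has no further vertices. So the copy is a component. All edges outside the small set $\Xx_6$ are therefore as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Suppose that $\Hh$ has no neutral component. By Lemma~\ref{lem:regular}, only $O(s)$ edges are not regular. Call a pair \emph{thick} if its codegree is at least three. Both spokes of a regular edge are thick, and its rim is not. If all edges containing a thick pair $p$ are regular, then each has $\rho\ge1/(2d(p))$ by Lemmas~\ref{lem:local}(iv) and~\ref{lem:transfer}(ii). Together they contribute at least $1/2$ to $s$. Hence there are $O(s)$ thick pairs. Each covered vertex lies in a thick pair or in an edge that is not regular, which proves the first assertion.

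We may now assume that $s>0$. Let $R$ be the number of pairs that are the rim of two regular edges. Counting regular edges by their rims gives
\[
|\Hh|\le|\partial\Hh|+R+O(s).
\]
If $bc$ is the rim of $abc$ and $a'bc$, then $a'bc$ is isolated in $K_{abc}$, so $\CN(a,a')=\{bc\}$. The pairs $aa'$ arising in this way are therefore distinct, and form a graph with $R$ edges. Let $\tau(a)$ be the number of thick pairs at $a$. Then $\sum_a\tau(a)=O(s)$, and the degree of $a$ in this graph is at most $\tau(a)^2$.

There are $O(s^{2/3})$ vertices with $\tau(a)>s^{1/3}$, and they span $O(s^{4/3})$ edges of the graph. The other vertices meet at most $s^{1/3}\sum_a\tau(a)=O(s^{4/3})$ edges. Thus $R=O(s^{4/3})$.

The statement about surplus zero follows from Lemma~\ref{lem:glue}. The optimality of the exponent follows from Lemma~\ref{lem:base} below, with $Q=2$ and $q\to\infty$.
\end{proof}

\section{The construction}\label{sec:construction}

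We use the following decomposition theorem. For complete graphs it is due to Wilson~\cite{Wilson}.

\begin{theorem}[Barber--K\"uhn--Lo--Osthus~\cite{BKLO}]\label{thm:decomp}
For every $k\ge3$ there is $\varepsilon>0$ such that the following holds for large $n$. If an $n$-vertex graph has minimum degree at least $(1-\varepsilon)n$, all degrees divisible by $k-1$, and a number of edges divisible by $\binom k2$, then it decomposes into copies of $K_k$.
\end{theorem}

We start with a hypergraph having many more edges than shadow pairs. Let $q$ be a power of $2$. Let $A$ be an additive subgroup of $\F_q$ of index $Q=2^r\ge2$ and size $m=q/Q\ge2$, and let $A'\ne A$ be a coset of $A$. The hypergraph $\Hh_0$ has four families of $mq$ vertices each:
\begin{itemize}
\item the points $(x,y)\in A\times\F_q$ and the points $(x,y)\in A'\times\F_q$, called the two \emph{sides};
\item the lines $y=ax+b$ with $a\in A$ and $b\in\F_q$;
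\item the parabolas $y=x^2+ax+b$ with $a\in A'$ and $b\in\F_q$.
\end{itemize}
An edge is either a line with any two of its points, or a parabola with two of its points on different sides.

Each family splits into $m$ \emph{fibers} according to the value of $x$ or $a$. We identify each fiber with $\F_q$ through the coordinate $y$ or $b$. Two fibers are \emph{linked} if they are distinct point fibers on the same side, or if one consists of lines and the other of parabolas. To linked fibers $f,f'$ we attach the additive subgroup
\[
R_{ff'}=(x+x')A\quad\text{for points},\qquad
R_{ff'}=\{z^2+(a+a')z:z\in A\}\quad\text{for curves}.
\]
Both have index $Q$. For the second, note that the additive map $z\mapsto z^2+(a+a')z$ has kernel $\{0,a+a'\}$ and $a+a'\notin A$. We call the members of $D(\Hh_0)\setminus\partial\Hh_0$ \emph{demand pairs}.

\begin{lemma}\label{lem:base}
The hypergraph $\Hh_0$ is free and has no neutral component. Moreover,
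\[
s(\Hh_0)=3m^2q,\qquad|\Hh_0|-|\partial\Hh_0|=m^3q-4m^2q,\qquad|\partial\Hh_0\setminus D(\Hh_0)|=4m^2q.
\]
Every demand pair joins linked fibers. Between linked fibers $f,f'$, a pair is a demand pair exactly when the sum of its coordinates lies in one specified coset of $R_{ff'}$. The pairs of $\partial\Hh_0$ between them, if there are any, are given in the same way by one other coset.
\end{lemma}

\begin{proof}
A chord of a parabola has slope $x+x'+a$. This lies in $A$ if its ends are on different sides, and in $A'$ otherwise. So $\partial\Hh_0$ consists of the set $L_0$ of point pairs with slope in $A$ and the $4m^2q$ incident point--curve pairs. Also $|\Hh_0|=|L_0|+m^3q$.

Two points have a nonempty common link exactly when their slope is in $A$, or they are on the same side and their slope is in $A'$. The link is a star, centered at the unique line through them in the first case and at the unique parabola through them in the second. A point and a curve have an empty common link. So do two lines or two parabolas, since they share at most one point.

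A line $(a,b)$ and a parabola $(a',b')$ meet where $x^2+(a+a')x=b+b'$. The two roots differ by $a+a'\in A'$. Hence their common link is a single pair if $b+b'\in R_{ff'}$, and is empty otherwise.

All nonempty common links are thus stars, so $\Hh_0$ is free and has no neutral component. The demand pairs are as described, and there are $2\binom m2mq+m^3q$ of them. The stated formulas follow.
\end{proof}

We shall cover almost all demand pairs by shadows of copies of $B_3$. The next lemma turns a bounded pattern into a large packing. It uses the orthogonal arrays of Bush~\cite{Bush}.

\begin{lemma}\label{lem:lift}
Let $k\ge3$ and $\nu\equiv1\pmod{k!}$. Let $Z$ be an abelian group whose order is a product of prime powers, each at least $\binom k2$. For $i\in[k]$ take disjoint sets $W_i=Z^{[k]\setminus\{i\}}\times\Z_\nu$. Give the pair formed by $(u,g)\in W_i$ and $(u',g')\in W_j$ the color $u_j+u'_i$. For any choice of $c_{ij}\in Z$ $(i<j)$, the $k$-partite graph consisting of the pairs of color $c_{ij}$ between $W_i$ and $W_j$ decomposes into $|Z|^{2k-3}\nu^2$ copies of $K_k$.
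\end{lemma}

\begin{proof}
Identify the set $Z$ with a product of finite fields, each of order at least $\binom k2$. In each field, evaluate all polynomials of degree less than $2k-3$ at $\binom k2$ distinct points. Taking the product gives a set of vectors $(z_{ij})\in Z^{\binom{[k]}2}$ in which any $2k-3$ coordinates take every possible value exactly once.

For each such vector and each $g,h\in\Z_\nu$, form a clique as follows. Its vertex in $W_i$ has $j$th coordinate $z_{ij}$ if $i<j$ and $c_{ji}-z_{ji}$ if $j<i$, and has last coordinate $g+ih$. All pairs in the clique have the required colors. Conversely, a pair of color $c_{ij}$ between $W_i$ and $W_j$ determines $g$ and $h$. It also prescribes exactly the $2k-3$ coordinates of the vector whose index meets $\{i,j\}$. So it lies in exactly one of the cliques.
\end{proof}

For $t\in\{7,8,9,10\}$, let $\Gg_t$ be the hypergraph on $\Z_t\times\{1,2,3\}$ formed by $t$ copies of $B_3$. The $i$th copy has base and apex set
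\[
T_i=\{(i,1),(i,2),(i,3)\},\qquad U_i=\{(i+1,1),(i+2,2),(i+3,3)\}.
\]
Since $t\ge7$, equation~\eqref{eq:Bk} shows that these copies have disjoint shadows and disjoint sets $D$. Thus $\Gg_t$ is free and has surplus zero, and $|\partial\Gg_t|-|D(\Gg_t)|=6t$. The property we need is that the bases partition the vertex set, and so do the apex sets. If a new vertex $v$ is added as a fourth apex to all $t$ copies, the shadow and the set $D$ therefore gain \emph{the same} $3t$ pairs at $v$.

\begin{lemma}\label{lem:fill}
Fix $t\in\{7,8,9,10\}$. There is a constant $Q$ such that, for every large power $q$ of $2$, we can add to $\Hh_0$ a collection of copies of $B_3$ and $\Gg_t$ on its vertex set with the following properties. The copies and $\Hh_0$ together satisfy the hypotheses of Lemma~\ref{lem:glue}, there are $\Omega(q^4)$ copies of $\Gg_t$, and the union $\Hh_1$ satisfies
\[
|\partial\Hh_1\mathbin{\triangle}D(\Hh_1)|=O(q^3).
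\]
\end{lemma}

\begin{proof}
\emph{Two patterns.}
For a list of hypergraphs on $[k]$, let $\sigma_{ij}$ count the members whose shadow contains $ij$, and let $\delta_{ij}$ count those whose set $D$ contains $ij$. We need two lists, in each of which $\sigma_{ij}-\delta_{ij}$ is a positive constant on certain \emph{linked} pairs and is zero on the others.

In the \emph{point list}, $k=3t$ and all pairs are linked. It consists of the $k!$ relabelings of $\Gg_t$.

In the \emph{curve list}, $k=12$, the set $[12]$ is divided into two halves of size six, and the pairs between the halves are linked. Take once each of the $800$ copies of $B_3$ with its base in one half and its apices in the other. Take ten times each of the $40$ copies lying within a half. For a pair within a half, the two kinds contribute $-4\cdot20$ and $10(12-4)$ to $\sigma_{ij}-\delta_{ij}$, which cancel. For a linked pair the difference is $200$.

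By repeating the lists, we may assume that the positive constant is the same number $\lambda$ in both, and that $\lambda$ is a product of prime powers, each at least $\binom{30}2$. Choose $Q=2^r\ge\binom{30}2$ so that $\delta_{ij}\le(Q-2)\lambda$ in both lists. Put $Z=\F_2^r\times\Z_\lambda$. All implicit constants below may depend on these choices.

\medskip\noindent\emph{Blocks of fibers.}
On each side, Theorem~\ref{thm:decomp} gives a Steiner system with blocks of size $3t$ on all but $O(1)$ of the point fibers. Place it on the fibers by a uniformly random injection.

For the curves, take the largest $m'\le m/6$ with $m'\equiv1\pmod{12!}$, and the blocks $\{(i,g+ih):i\in[12]\}$ in $[12]\times\Z_{m'}$, where $g,h\in\Z_{m'}$. Map the elements belonging to the first half of $[12]$ to line fibers, and the others to parabola fibers, by random injections.

Any two blocks share at most one fiber, and all but $O(q)$ linked pairs of fibers lie in a block. Call a block \emph{good} if, for each of its fibers $f$, the annihilators of the $\F_2$-subspaces $R_{ff'}$ are linearly independent as $f'$ ranges over the fibers of the block linked to $f$.

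Let $\tr$ be the trace to $\F_2$, let $A^\perp$ be the annihilator of $A$ for the trace form, and let $\mu\ne0$. The functional $y\mapsto\tr(\mu y)$ vanishes on $R_{ff'}$ exactly when
\[
\mu(x+x')\in A^\perp\quad\text{for points},\qquad\sqrt\mu+\mu(a+a')\in A^\perp\quad\text{for curves}.
\]
For given $f$ and $\mu$, this holds for at most $Q$ fibers $f'$. Reveal $f$, and then the linked fibers of its block one at a time. The annihilators already revealed span at most $Q^{30}$ functionals, so the next one meets their span nontrivially with probability $O(1/q)$. There are $\Theta(q^2)$ blocks of each kind. We may therefore fix the injections so that only $O(q)$ blocks are not good.

\medskip\noindent\emph{Filling a good block.}
Number its fibers by $[k]$, so that linked fibers correspond to the linked pairs of the appropriate list. For each linked pair choose a linear map $\phi_{ij}=\phi_{ji}:\F_q\to\F_2^r$ with kernel $R_{ij}$. As the block is good, for each $i$ the map $y\mapsto(\phi_{ij}(y))_j$ is onto, and so takes all its values equally often.

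Let $\nu$ be the largest integer at most $q/|Z|^{k-1}$ with $\nu\equiv1\pmod{k!}$. We can then identify all but $O(1)$ vertices of fiber $i$ with the set $W_i$ of Lemma~\ref{lem:lift}, in such a way that the $j$th coordinate of $y$ has first component $\phi_{ij}(y)$ whenever $ij$ is linked.

The color of a pair $y,y'$ between linked fibers now has first component $\phi_{ij}(y+y')$. By Lemma~\ref{lem:base}, the demand pairs between $W_i$ and $W_j$ form exactly $\lambda$ color classes. At least $(Q-2)\lambda$ colors are \emph{unused}, meaning that they appear on no pair of $\partial\Hh_0\cup D(\Hh_0)$ between $W_i$ and $W_j$. Between unlinked fibers of the block all colors are unused.

For each pair $ij$, assign a color $c_{ij}(\mathcal F)$ to each member $\mathcal F$ of the list, as follows. Members with $ij\in D(\mathcal F)$ get distinct unused colors. Members with $ij\in\partial\mathcal F\setminus D(\mathcal F)$ get, bijectively, the demand colors together with the colors given to members with $ij\in D(\mathcal F)\setminus\partial\mathcal F$. The numbers agree by the value of $\sigma_{ij}-\delta_{ij}$. Any remaining members get arbitrary colors.

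For each $\mathcal F$, apply Lemma~\ref{lem:lift} to the colors $c_{ij}(\mathcal F)$. On each of the $\Theta(q^2)$ cliques place a copy of $\mathcal F$, with vertex $i$ in $W_i$. The sets $D$ of all these copies are pairwise disjoint and consist of pairs with unused colors. Their shadows are pairwise disjoint, and cover exactly those same pairs and the demand pairs between the sets $W_i$.

We do this in every good block. Different blocks use different pairs, so Lemma~\ref{lem:glue} applies, and the point blocks supply $\Omega(q^4)$ copies of $\Gg_t$. The symmetric difference $\partial\Hh_1\mathbin{\triangle}D(\Hh_1)$ consists of the $4m^2q$ point--curve pairs and the uncovered demand pairs. The latter number $O(q^2)$ for each of the $O(q)$ linked pairs of fibers outside good blocks, and $O(q)$ for each good block. The total is $O(q^3)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

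\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(i), and of (iii)]
Let $\Hh$ be free, with $n$ vertices and $\binom n2-\Delta$ edges. Let $\Hh'$ be the union of its components that are not neutral. Let $b$ count its components isomorphic to $B_3$ or $B_4$, and let $u$ count the pairs outside $\partial\Hh$. By Lemma~\ref{lem:glue}, $s(\Hh')=s(\Hh)\le2\Delta$.

A copy of $K_5^3$ has as many edges as shadow pairs, while $B_3$ and $B_4$ have three fewer. Thus $\Delta=u+3b+|\partial\Hh'|-|\Hh'|$, and Theorem~\ref{thm:stability} gives
\begin{equation}\label{eq:final}
u+3b\le\Delta+c(2\Delta)^{4/3}.
\end{equation}
The same theorem shows that $\Hh'$ covers at most $2c\Delta$ vertices.

If $\Delta=0$, then $\Hh'$ is empty and $u=b=0$. So the components are copies of $K_5^3$ whose shadows partition all pairs. The converse follows from Lemma~\ref{lem:glue}, and (iii) is proved.

If $n\not\equiv1\pmod4$, then every vertex is in some pair that is not covered by a $K_5^3$ component. Hence $n\le2u+7b+2c\Delta$, which is $O(\Delta^{4/3})$ by~\eqref{eq:final}.
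\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(i)]
Let $n$ be large, and choose $t\in\{7,8,9,10\}$ with $3t\equiv n-1\pmod4$. By Lemma~\ref{lem:fill}, there is a power $q=\Theta(n^{1/4})$ of $2$ for which $\Hh_1$ has at least $n$ of the specified copies of $\Gg_t$. Call its $4mq=O(\sqrt n)$ vertices \emph{old}, and add $n-4mq$ \emph{new} vertices. Assign each new vertex to its own copy of $\Gg_t$, and make it a fourth apex of all $t$ copies of $B_3$ there.

By Lemma~\ref{lem:glue}, the resulting hypergraph $\Hh_2$ is free and $s(\Hh_2)=s(\Hh_0)=O(q^3)$. The new vertices do not change the symmetric difference of the shadow and the set $D$. So the graph $L=\partial\Hh_2\cup D(\Hh_2)$ satisfies
\[
|L|-|\Hh_2|=\frac12\bigl(s(\Hh_2)+|\partial\Hh_2\mathbin{\triangle}D(\Hh_2)|\bigr)=O(n^{3/4}).
\]
New vertices have degree $3t$ in $L$ and are pairwise nonadjacent. An old vertex lies in at most $4mq$ of the copies of $\Gg_t$, because their shadows are disjoint. Hence the complement $G$ of $L$ has minimum degree $n-O(\sqrt n)$, and every new vertex has degree divisible by $4$ in $G$.

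We delete $O(\sqrt n)$ edges from $G$ to meet the divisibility conditions. First, at each old vertex delete at most three edges, so that its degree becomes divisible by $4$. Choose these edges to end in distinct new vertices. Those new vertices now have degree $3$ modulo $4$ and are the only vertices of odd degree, so we can pair them up. For each such pair $vv'$, take three untouched new vertices and delete all edges on the five vertices except $vv'$. All degrees are now divisible by $4$, so the number of edges is even. Finally, delete at most four disjoint copies of the $4$-regular graph $K_{2,2,2}$, which has $12$ edges, on untouched new vertices. This makes the number of edges divisible by $10$.

Theorem~\ref{thm:decomp} decomposes the remaining graph into copies of $K_5$. Add a $K_5^3$ on each of them to $\Hh_2$. The result is free by Lemma~\ref{lem:glue}, and its number of edges is
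\[
|\Hh_2|+\binom n2-|L|-O(\sqrt n)=\binom n2-O(n^{3/4}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $\Delta(n)=\binom n2-f_3(n)$. Let $S$ be either the set of positive integers congruent to $9$ or $17$ modulo $20$, or the set of those congruent to $13$. Choose $h\in S$ with $\Delta(h)$ minimum.

For $n\in S$ we have $n\equiv h\equiv1\pmod4$ and $\binom n2\equiv\binom h2\pmod{10}$. So, for large $n\in S$, Theorem~\ref{thm:decomp} decomposes $K_n$ minus the edges of a $K_h$ into copies of $K_5$. Place a $K_5^3$ on each copy and an extremal hypergraph on the $h$-set. By Lemma~\ref{lem:glue}, $\Delta(n)\le\Delta(h)$, and equality holds by the choice of $h$.

Since $10\nmid\binom h2$, there is no Steiner system $S(2,5,h)$, and (iii) gives $\Delta(h)\ge1$. Finally, \eqref{eq:furedi} gives $\Delta(9)\le6$ and $\Delta(13)\le8$.
\end{proof}

\begin{thebibliography}{99}

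\bibitem{BKLO}
B. Barber, D. K\"uhn, A. Lo and D. Osthus,
Edge-decompositions of graphs with high minimum degree,
\emph{Adv. Math.} \textbf{288} (2016), 337--385.

\bibitem{Bush}
K.~A. Bush,
Orthogonal arrays of index unity,
\emph{Ann. Math. Statist.} \textbf{23} (1952), 426--434.

\bibitem{Erdos}
P. Erd\H{o}s,
Problems and results in combinatorial analysis,
\emph{Congr. Numer.} \textbf{19} (1977), 3--12.

\bibitem{Furedi}
Z. F\"uredi,
Hypergraphs in which all disjoint pairs have distinct unions,
\emph{Combinatorica} \textbf{4} (1984), 161--168.

\bibitem{Hanani}
H. Hanani,
On balanced incomplete block designs with blocks having five elements,
\emph{J. Combin. Theory Ser. A} \textbf{12} (1972), 184--201.

\bibitem{HMY}
H. Huang, J. Ma and T. Yang,
Extremal hypergraphs without generalized $4$-cycles,
arXiv:2609.37744 (2026).

\bibitem{MV}
D. Mubayi and J. Verstra\"ete,
A hypergraph extension of the bipartite Tur\'an problem,
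\emph{J. Combin. Theory Ser. A} \textbf{106} (2004), 237--253.

\bibitem{PV}
O. Pikhurko and J. Verstra\"ete,
The maximum size of hypergraphs without generalized $4$-cycles,
\emph{J. Combin. Theory Ser. A} \textbf{116} (2009), 637--649.

\bibitem{Wilson}
R.~M. Wilson,
An existence theory for pairwise balanced designs, III: Proof of the existence conjectures,
\emph{J. Combin. Theory Ser. A} \textbf{18} (1975), 71--79.

\bibitem{Zhang}
L. Zhang,
Extremal 3-uniform hypergraphs without generalized 4-cycles,
arXiv:2610.34038 (2026).

\end{thebibliography}
\end{document}
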